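\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.2cm,top=3.5cm,right=3.2cm,bottom=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\disc}{disc}

\title[One gradient step of the Green energy]{Nearly Optimal Discrepancy from One Gradient Step of the Green Energy on Compact Manifolds}
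\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $N$ independent uniform points on a compact Riemannian manifold of dimension $n\geq2$. We prove that one gradient step of the Green energy, of one specific size, lowers their discrepancy over all geodesic balls from $N^{-1/2}$ to Beck's order $N^{-1/2-1/(2n)}$, up to a power of $\log N$. This holds on every homogeneous manifold and on every manifold of dimension at most five. On the other manifolds it holds after a vanishing proportion of independent points is added. Exact minimizers of the energy can be worse than random points.
\end{abstract}

\maketitle

\section{Introduction}

The oldest recipe for spreading points over a space is to let them repel each other. On the sphere $\S^2$ it leads to Thomson's problem and to Smale's seventh problem \cite{Smale}. Beltr\'an, Corral and Criado del Rey \cite{BCC} gave the recipe an intrinsic form on any compact Riemannian manifold $\M$. They considered the \emph{Green energy}
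\[
E_G(x_1,\dots,x_N)=\sum_{i\neq j}G(x_i,x_j),
\]
where $G$ is the Green function of the Laplacian, and proved that its minimizers equidistribute with respect to the normalized volume $\lambda$. Their purpose was to obtain well--distributed points, and this raises a quantitative question: can the Green energy produce points that are as well distributed as possible?

The classical measure of quality is the discrepancy
\[
\disc(x_1,\dots,x_N)=\sup_B\left|\frac{\#\{i:x_i\in B\}}{N}-\lambda(B)\right|,
\]
where $B$ runs over all geodesic balls. For independent points it has order $N^{-1/2}$. Beck \cite{Beck1,Beck2} showed that on $\S^n$ it is always at least $cN^{-1/2-1/(2n)}$, and that this order is attained up to a factor $\sqrt{\log N}$. Skriganov \cite{Skriganov} extended the lower bound to the projective spaces. The usual way of reaching Beck's exponent is to build a partition into small cells of equal volume and to sample one point in each cell \cite{Beck2,BCCGT}. On spheres and projective spaces one can also use determinantal processes \cite{AZ,BEGLM}. For the weaker $L^2$ discrepancy there is an explicit optimal set on $\S^2$ \cite{BMO}.

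Points obtained from an energy have remained far from this exponent. For minimizers of logarithmic and Riesz energies on spheres, see G\"otz \cite{Gotz} and Marzo and Mas \cite{MM}. For Green minimizers, Steinerberger \cite{Steinerberger} obtained rates in the Wasserstein distance. The published discrepancy bounds for minimizers that we know of do not go below $N^{-1/n}$, which is the proportion of points lying next to the boundary of a ball. There is also a real obstruction: on a certain flat torus of dimension $8$, Green minimizers are worse than independent points (Proposition \ref{prop:E8}).

We show that the Green energy does reach Beck's exponent, at the first step of gradient descent. Let $V=\vol(\M)$ and fix $0<\delta<\inj(\M)$. Given $y_1,\dots,y_N\in\M$ and $0<\tau\leq1$, put
\begin{equation}\label{eq:step}
v_i=-\frac{V}{2N}\nabla_{y_i}E_G(y_1,\dots,y_N),\qquad
x_i^\tau=\begin{cases}\exp_{y_i}(\tau v_i)&\text{if }|v_i|\leq\delta,\\ y_i&\text{otherwise,}\end{cases}
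\end{equation}
and write $x_i=x_i^1$.

\begin{theorem}[Main]\label{th:main}
Let $\M$ be a compact connected Riemannian manifold of dimension $n\geq2$. Assume that $\M$ is homogeneous or that $n\leq5$. Let $y_1,\dots,y_N$ be independent with law $\lambda$. There is $C=C(n)$ such that, for every $A>0$ and all large $N$,
\[
\disc(x_1,\dots,x_N)\leq N^{-\frac12-\frac1{2n}}(\log N)^C
\]
with probability at least $1-N^{-A}$. If $n=2$, one may take $x_i=\exp_{y_i}v_i$ for every $i$.
\end{theorem}

The theorem covers all surfaces, and spheres, projective spaces, special orthogonal groups and Grassmannians of any dimension. On spheres and projective spaces the exponent cannot be improved by any choice of points. The construction takes $N(N-1)$ evaluations of $\nabla G$ and uses no partition. On $\S^2$ it moves $y_i$ along the vector
\[
v_i=-\frac1N\sum_{j\neq i}\cot\left(\frac{d(y_i,y_j)}2\right)u_{ij},
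\]
where $u_{ij}$ is the unit tangent vector at $y_i$ pointing to $y_j$. The result has cap discrepancy at most $N^{-3/4}(\log N)^C$.

Theorem \ref{th:main} is a special case of the next statement, which holds on every compact manifold. It says that a step of size $\tau$ multiplies the sampling error of each ball by $1-\tau$. Let $\mu^\tau$ and $\mu^0$ be the normalized counting measures of the $x_i^\tau$ and of the $y_i$.

\begin{theorem}\label{th:general}
Let $\M$ be a compact connected Riemannian manifold of dimension $n\geq2$, let $0<\tau\leq1$, and let $y_1,\dots,y_N$ be independent with law $\lambda$. There are $C=C(n)$ and deterministic probability densities $q_N$ such that, for every $A>0$ and all large $N$, we have $\|q_N-1\|_\infty\leq N^{-1/n}(\log N)^C$ and
\[
\sup_B\left|\mu^\tau(B)-\int_Bq_N\,d\lambda-(1-\tau)\big(\mu^0(B)-\lambda(B)\big)\right|\leq N^{-\frac12-\frac1{2n}}(\log N)^C
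\]
with probability at least $1-N^{-A}$. If $\M$ is homogeneous or $n\leq5$, one can take $q_N=1$.
\end{theorem}

In the setting of Theorem \ref{th:main}, every fixed $\tau<1$ therefore leaves the discrepancy at order $N^{-1/2}$. On a general manifold, the bias $q_N-1$ is small enough to be compensated by a few extra points.

\begin{corollary}\label{cor:all}
On every compact connected Riemannian manifold of dimension $n\geq2$, the conclusion of Theorem \ref{th:main} holds for the following $N$ points. Apply \eqref{eq:step} with $\tau=1$ to $N-k$ independent uniform points, where $k=\lceil N^{1-1/n}(\log N)^{C'}\rceil$ and $C'=C'(n)$. Then add $k$ independent points with density $(N-(N-k)q_{N-k})/k$.
\end{corollary}

We do not optimize the power of the logarithm, and we do not claim that the $x_i$ are well separated. Nor do we determine the discrepancy of exact minimizers on $\S^2$, or of the later iterates of gradient descent.

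The idea of improving a random sample by one step of Coulomb repulsion is due to Hawat, Mastrilli, Bardenet and Lachi\`eze-Rey \cite{HMBL}, and theirs is the closest earlier work. They consider a Poisson process in $\R^n$, $n\geq3$, and the variance of a fixed $C^2$ linear statistic. To first order in the step, this variance is multiplied by $1-2\tau$, and their recommended step corresponds to $\tau=1/2$. Petrovic, Bardenet and Desolneux \cite{PBD} tested a spherical variant numerically. Transport along the gradient of the Green potential of a sample is also central to optimal matching \cite{AST} and to gravitational allocation \cite{CPPR}. Our contribution is the control of indicator functions, at Beck's exponent, with a failure probability small enough to treat all balls at once.

\subsection{Why one step is enough}
Here is the idea of the proof, stated informally. Add one sample point deep inside a ball $B$. By Gauss's law its field has unit flux through $\partial B$, apart from a background term. A step with $\tau=1$ should then push, on average, one other point out of $B$, and the count in $B$ should not change. Only the roughly $N^{1-1/n}$ points next to $\partial B$ would matter, and they would contribute the square root of their number.

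We make this precise by revealing the sample in order of decreasing distance from $\partial B$. When a point is revealed, a neighbourhood of $\partial B$ is still random. Averaging over local translations of that neighbourhood shows that the moved points have almost uniform conditional intensity there (Lemma \ref{lem:average}), so Gauss's law applies to the increments of the resulting martingale. Such tapered translations come from the Mermin--Wagner argument in statistical mechanics, see \cite{Richthammer}. Close pairs are thrown far by the singularity of $G$, and we control them with a separate moment estimate (Lemma \ref{lem:dom}).

\section{Green Function and Green Field}

\subsection{Notation and conventions}
Manifolds are smooth and have no boundary. We use $\Delta=-\dive\nabla$, so that $\Delta_yG(y,z)=\delta_z-1/\vol(\M)$ and $\int G(y,z)\,dz=0$, see \cite[Theorem 4.13]{Aubin}.

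Except in Section \ref{sec:examples}, we multiply all distances by $R=(N/V)^{1/n}$, so that $\M$ has volume $N$. The symbols $d$, $|\cdot|$, $B(y,r)$, $dy$ and $G$ refer to the rescaled metric. We put
\[
F(y,z)=-\nabla_yG(y,z),\qquad \alpha=\frac n{n-1}\in(1,2],\qquad \ell=(\log N)^2,\qquad L=\delta R.
\]
Then \eqref{eq:step} becomes $v_i=\sum_{j\neq i}F(y_i,y_j)$, and the step is taken when $|v_i|\leq L$.

The number $N$ is always large. Multiplicative constants $c,C>0$ may depend on $\M$, $\delta$ and $\tau$. We write $X\lesssim Y$ or $X=\tO(Y)$ if $|X|\leq\ell^{C}Y$, with an exponent depending only on $n$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$, uniformly in the auxiliary points, radii and test functions. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

\subsection{The field of a point}
Let $\nu_y$ be the image of the volume under the map $z\mapsto F(y,z)\in T_y\M$. Put $\gamma=1$ if $n=2$ and $\gamma=2$ if $n\geq3$.

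\begin{proposition}\label{prop:F}
There are constants $c_0,c_n>0$ and a number $w_0=CR^{1-n}$ such that:
\begin{enumerate}
\item $\int F(y,z)\,dz=0$, and $\int\langle\nabla f(y),F(y,z)\rangle\,dy=N^{-1}\int f-f(z)$ for smooth $f$.
\item $|\nabla^kF(y,z)|\leq Cd(y,z)^{1-n-k}$ for $k\leq2$. In rescaled smooth coordinates, $|\partial_y^k[F(y,y+\zeta)]|\leq CR^{-k}|\zeta|^{1-n}$ for $k\leq2$.
\item On $B(y,c_0R)\setminus\{y\}$, the map $z\mapsto F(y,z)$ is injective and $|F(y,z)|\geq cd(y,z)^{1-n}$. If $2t<c_0R$, its restriction to $\{t\leq d(y,z)\leq2t\}$ has a $Ct^n$--Lipschitz inverse.
\item On $\{|w|\geq w_0\}$, the measure $\nu_y$ has density $c_n|w|^{-n-\alpha}(1+e_y(w))$, where $|e_y|\leq1/2$ and $|e_y(w)|\leq CR^{-\gamma}|w|^{-\gamma/(n-1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the two identities defining $G$. Before rescaling, $F$ is the kernel of a pseudodifferential operator of order $-1$, and (2) is the standard estimate for such kernels \cite[Chapter VI, \S4]{Stein}.

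Let $F_0(\zeta)=-\zeta/(\vol(\S^{n-1})|\zeta|^n)$. The leading coefficient in Hadamard's expansion of $G$ is $1+O(d^2/R^2)$, see \cite[\S17.4]{Hormander}. The expansion thus gives
\[
\big|\partial_\zeta^k\big(F(y,\exp_y\zeta)-F_0(\zeta)\big)\big|\leq C(|\zeta|/R)^\gamma|\zeta|^{1-n-k},\qquad k=0,1.
\]
Now $F_0$ is a homogeneous diffeomorphism of $\R^n\setminus\{0\}$, and it sends Lebesgue measure to a multiple of $|w|^{-n-\alpha}dw$. For $|\zeta|\leq c_0R$ we can therefore write $F(y,\exp_y\zeta)=F_0(\Psi(\zeta))$, with $\Psi(0)=0$ and $d\Psi=I+O((|\zeta|/R)^\gamma)$. The volume density in normal coordinates is $1+O(|\zeta|^2/R^2)$, and $|F(y,z)|\leq CR^{1-n}$ outside $B(y,c_0R)$. Parts (3) and (4) follow.
\end{proof}

\subsection{Neighbourhoods of geodesic spheres}
Our balls may be larger than the injectivity radius. The only property of their boundaries that we use is the following.

\begin{lemma}\label{lem:layer}
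Let $o\in\M$, $\rho\geq0$ and $b(y)=|d(y,o)-\rho|$. For all $a\in\M$ and $r,u>0$,
\[
\vol\{y\in B(a,r):b(y)\leq u\}\leq Cur^{n-1}.
\]
Consequently, for $z\in\M$ and $s\geq1$,
\begin{equation}\label{eq:layer}
\int\frac{dy}{1+b(y)}\lesssim R^{n-1},\qquad \int\frac{d(y,z)^{1-n}}{(s+b(y))^{1+\alpha}}\,dy\lesssim s^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Write the volume in polar coordinates about $o$ as $J(t,\theta)\,dt\,d\theta$, with $J=0$ beyond the cut locus. The curvature is $O(R^{-2})$ and the diameter is $O(R)$. Bishop's comparison theorem then gives $J(t,\theta)\leq Ct^{n-1}$, and $J(t,\theta)\leq CJ(t',\theta)$ for $t/2\leq t'\leq t$.

Let $\Theta_t=\{\theta:\exp_o(t\theta)\in B(a,r)\}$. If $t\leq2r$, then $\int_{\Theta_t}J(t,\theta)\,d\theta\leq Cr^{n-1}$. The same bound holds for $t>2r$, because
\[
r\int_{\Theta_t}J(t,\theta)\,d\theta\leq C\int_{t-r}^t\int_{\Theta_t}J(t',\theta)\,d\theta\,dt'\leq C\vol B(a,2r)\leq Cr^n.
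\]
Integrating over $|t-\rho|\leq u$ proves the first claim. Summing it over dyadic values of $d(y,z)$ gives $\int_{b\leq u}d(y,z)^{1-n}dy\lesssim u$ for $u\geq1$. Both bounds in \eqref{eq:layer} follow by summing over dyadic values of $b$.
\end{proof}

We also need Liouville's theorem on the geodesic flow, in the following form. If $\pi$ is a finite rotation invariant measure on $\R^n$, regarded as a measure on each tangent space, then
\begin{equation}\label{eq:liouville}
\iint g(\exp_y\tau w)\,d\pi(w)\,dy=\pi(\R^n)\int g.
\end{equation}

\subsection{Some examples}\label{sec:examples}
On a compact rank one symmetric space, let $V(r)$ be the volume of a ball of radius $r$. It is shown in \cite{BCC} that $G$ is a function of the distance with derivative $-(V-V(r))/(VV'(r))$. With $d_{ij}=d(y_i,y_j)$, the step is therefore
\[
v_i=-\frac1N\sum_{j\neq i}\frac{V-V(d_{ij})}{V'(d_{ij})}\,u_{ij}.
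\]
On $\S^2$ this is the formula in the introduction. The next example shows that Theorem \ref{th:main} would be false for minimizers.

\begin{proposition}\label{prop:E8}
Let $\M=\R^8/E_8$ and $N=k^8$ with $k\geq3$. There is a minimizer of $E_G$ with discrepancy at least $cN^{-1/4}$.
\end{proposition}

\begin{proof}
We have $G=\int_0^\infty(K_t-1)\,dt$, where the heat kernel $K_t$ is a periodized Gaussian. By the universal optimality of $E_8$ \cite{CKMRV}, the set $k^{-1}E_8/E_8$ minimizes $\sum_{i\neq j}K_t(x_i,x_j)$ for every $t$. Hence it minimizes $E_G$. The lattice $E_8$ has $240\sum_{d\mid m}d^3\geq240m^3$ vectors of squared length $2m$. Taking $m=\lfloor k^2/8\rfloor$, we find at least $ck^6$ points of the set on one geodesic sphere of radius at most $1/2$. The counting function of the concentric balls jumps by this amount.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Until the last subsection, the sample is a Poisson process $P$ with intensity $dy$. We use the Mecke formula \cite[Chapter 4]{LPbook},
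\[
\E\sum_{y\in P}h(y,P\setminus\{y\})=\int\E\,h(y,P)\,dy,
\]
and its version for $k$--tuples of distinct points. We also use Bernstein's inequality in the following form \cite[Lemma 2.1]{vdG}. If a martingale starts at $0$, has jumps bounded by $K$, and has final value $M$ and predictable quadratic variation $\langle M\rangle$, then
\begin{equation}\label{eq:bernstein}
\P\big(|M|\geq t,\ \langle M\rangle\leq Q\big)\leq2\exp\left(-\frac{t^2}{2(Q+Kt)}\right).
\end{equation}
This applies to $M=\sum_{z\in P}h(z)-\int h$ for predictable $h$, with $\langle M\rangle=\int h^2$.

Suppose that $|X|\leq(N+\#P)^C$ and that $X$ vanishes w.o.p. Then $\E|X|$ is negligible, and by Markov's inequality any conditional expectation of $X$ is negligible w.o.p. We will discard exceptional events in this way without further comment.

\subsection{The field of a random sample}
For $y\in\M$ define
\[
v(y)=\sum_{z\in P\setminus\{y\}}F(y,z),\qquad \kappa(y)=\max\big\{1,\ d(y,P\setminus\{y\})^{1-n}\big\}.
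\]
Let $x(y)=\exp_y(\tau v(y))$ if $|v(y)|\leq L$, and $x(y)=y$ otherwise. The variable $\kappa(y)$ depends only on $P\cap B(y,1)$, and
\begin{equation}\label{eq:kappa}
\P(\kappa(y)\geq s)\leq Cs^{-\alpha}\qquad(s>0).
\end{equation}
Call $y$ \emph{regular} if the following three conditions hold:
\begin{enumerate}
\item $B(y,1)$ contains at most $\ell$ points of $P\setminus\{y\}$;
\item the points outside $B(y,1)$ contribute a vector of length at most $\ell^2$ to $v(y)$;
\item the annulus $A_y=\{z:\ell\leq d(y,z)\leq2\ell\}$ contains a point of $P$.
\end{enumerate}
A fixed $y$ is regular w.o.p. For (2), apply \eqref{eq:bernstein}: the summands are bounded, the variance is $O(\log N)$, and the mean is $-\int_{B(y,1)}F(y,z)\,dz=O(1)$. By the Mecke formula, w.o.p. all points of $P$ are regular. At a regular point,
\begin{equation}\label{eq:vbound}
|v(y)|\leq2\ell^2\kappa(y).
\end{equation}

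The pairs $(y,v(y))$ are strongly dependent. The next lemma shows that, up to logarithms, they satisfy the same upper bounds as a Poisson process on $T\M$. Put
\[
m_s(w)=(s+|w|)^{-n-\alpha}.
\]

\begin{lemma}\label{lem:dom}
Let $s\geq1$, let $\varphi:T\M\to[0,K]$ be a Borel function, and put
\[
X=\sum_{y\in P,\ \kappa(y)\geq s}\varphi(y,v(y)),\qquad I=\iint\varphi(y,w)\,m_s(w)\,dw\,dy.
\]
Then $X\lesssim K+I$ w.o.p. Moreover, $\E X\lesssim I$ up to a negligible multiple of $K$.
\end{lemma}

\begin{proof}
We may restrict the sum to regular points. Let $\xi(y)$ be $\varphi(y,v(y))$ if $y$ is regular and $\kappa(y)\geq s$, and $0$ otherwise. Let $p=\lceil\ell\rceil$. We claim that if $k\leq p$ and $y_1,\dots,y_k$ are at mutual distances at least $\ell^3$, then for the sample $P\cup\{y_1,\dots,y_k\}$ we have
\begin{equation}\label{eq:joint}
\E\prod_{i=1}^k\xi(y_i)\leq\prod_{i=1}^k\left(\ell^C\int\varphi(y_i,w)\,m_s(w)\,dw\right).
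\end{equation}

The product vanishes unless each of the disjoint annuli $A_{y_i}$ contains a point of $P$. By the Mecke formula, its expectation is at most the integral, over $(z_1,\dots,z_k)\in\prod_iA_{y_i}$, of the same expectation with $z_1,\dots,z_k$ added to the sample. For fixed $P$, the field at $y_i$ is then
\[
w_i=\text{const}_i+\omega_i+\sum_{j\neq i}F(y_i,z_j),\qquad\text{where }\omega_i=F(y_i,z_i).
\]
By Proposition \ref{prop:F} we may use $\omega_i$ as a variable in place of $z_i$, with $dz_i\leq\ell^Cd\omega_i$. As a function of $(\omega_j)_j$, the last sum has Lipschitz constant at most $Ck\ell^{-3n}\ell^n\leq1/2$ for the norm $\max_j|\omega_j|$. Thus $(\omega_i)_i\mapsto(w_i)_i$ is injective, with Jacobian at least $2^{-nk}$.

Let $u_i$ be the field at $y_i$ of $P\cap B(y_i,1)$. Let $E_i$ be the event that this set has at most $\ell$ points and that $\kappa(y_i)\geq s$. Regularity forces $|w_i-u_i|\leq\ell^2$. We change variables to $(w_i)_i$ and use the independence of $P$ in disjoint balls. The left side of \eqref{eq:joint} is then at most
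\[
\prod_{i=1}^k\left(\ell^C\int\varphi(y_i,w)\,\P\big(E_i,\ |w-u_i|\leq\ell^2\big)\,dw\right).
\]
It remains to see that this probability is $\tO(m_s(w))$. That is trivial if $s+|w|\leq\ell^3$. Otherwise, the event implies that some $z\in P\cap B(y_i,1)$ has $|F(y_i,z)|\geq c(s+|w|)/\ell$. By the Mecke formula and Proposition \ref{prop:F}(4), its probability is at most
\[
\sup_{u}\ \nu_{y_i}\big\{\omega:|\omega|\geq c(s+|w|)/\ell,\ |\omega-u|\leq\ell^2\big\}\lesssim m_s(w).
\]
This proves \eqref{eq:joint}. The case $k=1$ gives the bound for $\E X$.

Now partition $\M$ into the Voronoi cells of a maximal $\frac13$--separated set. Colour the cells with $\tO(1)$ colours so that distinct cells of the same colour are at distance at least $\ell^3$. It suffices to treat one colour. For a cell $Q$, let $\xi_Q$ be the maximum of $\xi$ on $P\cap Q$, or $0$ if this set is empty. By regularity, $\sum_{y\in P\cap Q}\xi(y)\leq(\ell+1)\xi_Q$. By the Mecke formula and \eqref{eq:joint},
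\[
\sum_{Q_1,\dots,Q_k\text{ distinct}}\E[\xi_{Q_1}\cdots\xi_{Q_k}]\leq(\ell^CI)^k\qquad(k\leq p).
\]
A set with $p$ elements has at most $\binom pkp^{p-k}$ partitions into $k$ blocks. Hence
\[
\E\Big(\sum_Q\xi_Q\Big)^p\leq\sum_{k=1}^p\binom pk(pK)^{p-k}(\ell^CI)^k\leq(pK+\ell^CI)^p.
\]
Since $e^{-p}$ is negligible, Markov's inequality finishes the proof.
\end{proof}

\subsection{Averaging over local translations}
Fix a large power $\ell_0$ of $\ell$, to be chosen in the next proof. Let $s\geq1$ satisfy $r:=\ell_0s\leq c_0R$, where $c_0$ is decreased if necessary. Let $a\in\M$ and $U=B(a,r)$. Let $u$ be a deterministic vector field on $U$ with $|u|+r|\nabla u|\leq1$, and put
\[
\Gamma_y(t)=\exp_y\big(t(v(y)+u(y))\big),\qquad 0\leq t\leq1.
\]
We write $\sum^*$ for a sum over those $y\in P\cap U$ with $\kappa(y)<s$.

\begin{lemma}\label{lem:average}
Let $\G$ be generated by the restriction of $P$ to a Borel set disjoint from $U$. Let $g$ be a Borel function supported in $B(a,r/100)$ with $|g|\leq N$, and fix $t\in[0,1]$. Then w.o.p., and up to negligible errors,
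\begin{align}
\E\Big[\sum\nolimits^*g(\Gamma_y(t))\,\Big|\,\G\Big]&=\int g+\tO\Big(s^{-1}\int|g|\Big),\label{eq:av1}\\
\E\Big[\sum\nolimits^*\kappa(y)\,|g(\Gamma_y(t))|\,\Big|\,\G\Big]&\lesssim\int|g|.\label{eq:av2}
\end{align}
If $n=2$, $u=0$, and $X$ is a vector field satisfying the same conditions as $g$, then up to a negligible error
\begin{equation}\label{eq:av3}
\E\sum\nolimits^*\big\langle X(\Gamma_y(t)),\Gamma_y'(t)\big\rangle\lesssim s^{-1}\int|X|.
\end{equation}
\end{lemma}

\begin{proof}
Take normal coordinates at $a$, and replace the first one by the primitive of the volume density in that variable. In the new coordinates $a=0$, the volume is Lebesgue measure, and distances in $U$ are distorted by a factor at most $2$. Let $B'=\{|y|\leq r/20\}$. By \eqref{eq:vbound}, if $\ell_0\geq\ell^4$ then w.o.p. only points of $B'$ contribute to the sums.

Let $\chi$ be smooth, equal to $1$ on $\{|z|\leq1/4\}$ and supported in $\{|z|<1/2\}$. For $y\in B'$, let $T_y$ be the time one flow of the vector field with components
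\[
\frac1{n-1}\sum_j\frac\partial{\partial z^j}\Big(\chi(z/r)\,(y^iz^j-y^jz^i)\Big),\qquad1\leq i\leq n.
\]
This field is divergence free, and it equals $y$ on $\{|z|\leq r/4\}$. So $T_y$ preserves the volume, is the identity outside $U$, and satisfies $T_yz=z+y$ for $|z|\leq r/5$. It is uniformly bi--Lipschitz, and $|\partial_y^kT_yz|\leq Cr^{1-k}$ for $k=1,2$.

Given $\G$, the processes $P$ and $T_yP$ have the same law. The Mecke formula therefore gives
\begin{equation}\label{eq:shift}
\E\Big[\sum_{y\in P\cap B'}h(y,P\setminus\{y\})\,\Big|\,\G\Big]=\E\Big[\int_{B'}h(y,T_yP)\,dy\,\Big|\,\G\Big].
\end{equation}
For the sample $T_yP$, the value of $\kappa(y)$ lies between $\kappa_a/C$ and $C\kappa_a$, where $\kappa_a$ is $\kappa(a)$ computed for $P$. The vector $v(y)+u(y)$ becomes
\[
W(y)=u(y)+\sum_{z\in P}F(y,T_yz).
\]

We show that $W$ varies slowly. Apply the second bound of Proposition \ref{prop:F}(2) when $|z|\leq r/5$, and the first bound elsewhere. We obtain
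\[
\big|\partial_y^k[F(y,T_yz)]\big|\leq Cr^{-k}d(a,z)^{1-n},\qquad k=0,1,2.
\]
Also $\int F(y,T_yz)\,dz=0$ for every $y$, so these derivatives have integral zero in $z$. Hence the sum of the $k$th derivatives over $z\in P\setminus B(a,1)$ has mean $O(r^{-k})$, summands $O(r^{-k})$ and variance $O(r^{-2k}\log N)$. For $k=0,1$ we apply \eqref{eq:bernstein} at the points of an $N^{-3}$--net of $B'$, and we pass to all of $B'$ using the bound for the next derivative. Adding the points in $B(a,1)$, we find that w.o.p.
\begin{equation}\label{eq:W}
\sup_{B'}|W|\lesssim\kappa_a,\qquad\sup_{B'}|\partial W|\lesssim\kappa_a/r.
\end{equation}
The powers of $\ell$ here do not depend on $\ell_0$.

Nothing contributes unless $\kappa_a\leq Cs$, so assume this and \eqref{eq:W}. The map $S(y)=\exp_y(tW(y))$ satisfies
\[
|S(y)-y|\lesssim\kappa_a,\qquad|\partial S-I|\lesssim\kappa_a/r.
\]
Choose $\ell_0$ so that these two quantities are at most $r/\ell$ and $1/2$. Then $S$ is injective on $B'$ and its image contains the support of $g$. Therefore
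\[
\int_{B'}g(S(y))\,dy=\int g+\tO\Big(\frac{\kappa_a}r\int|g|\Big),
\]
and likewise for $|g|$. The restriction $\kappa(y)<s$ holds for all $y\in B'$ if $\kappa_a<s/C$. Finally, $\kappa_a$ is independent of $\G$, and \eqref{eq:kappa} gives $\E\kappa_a\leq C$ and $\P(\kappa_a\geq s/C)\leq C/s$. Now \eqref{eq:av1} and \eqref{eq:av2} follow from \eqref{eq:shift}.

For \eqref{eq:av3} we make the same substitution $x=S(y)$. The velocity of the geodesic is $W(y)+O(|W(y)|^2/R)$. After division by the Jacobian of $S$, it equals $W(x)+\tO(\kappa_a^2/r)$. Since $\alpha=2$, we have $\E[\kappa_a^2\one_{\kappa_a\leq Cs}]\lesssim1$. So the left side of \eqref{eq:av3} is
\[
\int\big\langle X(x),\E[W(x)\one_{E_x}]\big\rangle\,dx+\tO\Big(r^{-1}\int|X|\Big),
\]
where $E_x$ is an event that holds whenever \eqref{eq:W} holds and $\kappa_a<s/C$. Now $\E W(x)=0$ and $\E[\kappa_a\one_{\kappa_a\geq s/C}]\leq C/s$. The event on which \eqref{eq:W} fails contributes a negligible amount, by H\"older's inequality and the bound $\E|W(x)|^{3/2}\leq N^C$. Hence $\E[W(x)\one_{E_x}]\lesssim1/s$.
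\end{proof}

\subsection{Concentration for one ball}
Fix $o\in\M$ and $0\leq\rho\leq\diam(\M)+1$, and let $b(y)=|d(y,o)-\rho|$. We smooth at the scale
\[
\eta=R^{-(n-1)/2}.
\]
Choose a smooth $f$ with $\one_{B(o,\rho-\eta)}\leq f\leq\one_{B(o,\rho+\eta)}$ and $|\nabla f|\leq2/\eta$. Choose a smooth $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,L-\eta]$, $\theta=0$ on $[L,\infty)$ and $|\theta'|\leq2/\eta$. With $\bar f=N^{-1}\int f$, define
\[
\Phi(y,w)=\theta(|w|)\big(f(\exp_y\tau w)-f(y)\big),\qquad Z=\sum_{y\in P}\Big(\Phi(y,v(y))+\tau\big(f(y)-\bar f\big)\Big).
\]
We have $|\Phi|\leq1$ and $|\nabla_w\Phi|\leq C/\eta$, and $\Phi(y,w)=0$ if $|w|<b(y)-\eta$. Since $\exp_y$ is uniformly bi--Lipschitz on $\{|w|\leq L\}$, Lemma \ref{lem:layer} gives $\int_{|w|\leq r}|\nabla_w\Phi|\,dw\leq Cr^{n-1}$ for all $r$. Summing over dyadic $r$, we get
\begin{equation}\label{eq:gradPhi}
\int|\nabla_w\Phi(y,w)|\,m_s(w)\,dw\leq C(s+b(y))^{-1-\alpha}\qquad(s\geq1).
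\end{equation}

\begin{proposition}\label{prop:conc}
With overwhelming probability, $Z-\E Z\lesssim R^{(n-1)/2}$.
\end{proposition}

The proof needs two lemmas on the effect of one extra sample point $z$. Adding it changes $Z$ by
\[
D(z)=\Phi(z,v(z))+\tau\big(f(z)-\bar f\big)+\sum_{y\in P}\varphi_z(y,v(y)),
\]
where $\varphi_z(y,w)=\Phi(y,w+F(y,z))-\Phi(y,w)$. Let $s(z)$ be the largest $s\in\{2,4,8,\dots\}$ with $\ell_0s\leq\min\{b(z)/4,c_0R\}$, and let $s(z)=1$ if there is none. Then $1+b(z)\lesssim s(z)$, so by \eqref{eq:layer}
\begin{equation}\label{eq:sint}
\int s(z)^{-1}dz\lesssim R^{n-1}.
\end{equation}
Write $D=D_1+D_2$, where
\[
D_1(z)=\tau\big(f(z)-\bar f\big)+\sum_{\substack{y\in P,\ \kappa(y)<s(z)\\ d(y,z)>b(z)/2}}\varphi_z(y,v(y)).
\]
Let $\G_z$ be generated by the restriction of $P$ to $\{y:b(y)>b(z)\}$.

\begin{lemma}\label{lem:D1}
For each $z$, w.o.p. $\E[D_1(z)\mid\G_z]\lesssim1/s(z)$.
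\end{lemma}

\begin{proof}
Write $s=s(z)$. If $s=1$, the sum is empty and the claim is clear. Let $s\geq2$. We may assume that all points of $P$ are regular. For $y$ in the sum, $|F(y,z)|\leq1$ and $|v(y)|\leq2\ell^2s$. Thus $\theta=1$ throughout, and
\[
\varphi_z(y,v(y))=\tau\int_0^1\langle\nabla f(p_t),J_tF(y,z)\rangle\,dt,\qquad p_t=\exp_y\big(\tau(v(y)+tF(y,z))\big),
\]
where $J_t$ is the corresponding differential of $\exp_y$. We have $d(y,p_t)\lesssim\kappa(y)$ and $d(y,p_t)\leq d(y,z)/10$. Also $J_t$ differs from parallel transport by $O(d(y,p_t)/R)$. Proposition \ref{prop:F}(2) then gives
\[
|J_tF(y,z)-F(p_t,z)|\lesssim s^{-1}\kappa(y)\,d(p_t,z)^{1-n}.
\]

Put $r=\ell_0s$. The set $\{b\leq\eta\}$ contains the support of $\nabla f$. Partition it into $O(N)$ pieces, each contained in a ball $B(a,r/100)$ with $b(a)\leq\eta$. Only points of $U=B(a,r)$ can have $p_t$ in that piece. On $U$ we have $b<b(z)/2$. Hence the condition $d(y,z)>b(z)/2$ is automatic there, and $U$ is disjoint from the set that generates $\G_z$.

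We can thus apply Lemma \ref{lem:average} at time $\tau$, with $u=tF(\cdot,z)$. Use \eqref{eq:av1} for the restriction of $\langle\nabla f,F(\cdot,z)\rangle$ to each piece, and \eqref{eq:av2} for the restriction of $|\nabla f|\,d(\cdot,z)^{1-n}$. Summing over the pieces and integrating in $t$, we obtain, up to a negligible error,
\[
\E[D_1(z)\mid\G_z]=\tau\big(f(z)-\bar f\big)+\tau\int\langle\nabla f,F(\cdot,z)\rangle+\tO\Big(s^{-1}\int|\nabla f|\,d(\cdot,z)^{1-n}\Big).
\]
The first two terms cancel by Proposition \ref{prop:F}(1). The last integral is $\tO(1)$ by Lemma \ref{lem:layer}.
\end{proof}

\begin{lemma}\label{lem:D2}
There is a random function $Y\geq0$ on $\M$ with $\int Y\lesssim R^{n-1}$ w.o.p., such that for each $z$, w.o.p.,
\[
D_2(z)\lesssim1\qquad\text{and}\qquad D_2(z)^2\lesssim Y(z).
\]
\end{lemma}

\begin{proof}
Write $s=s(z)$ and $D_2=D_2'+D_2''$, where
\[
D_2''(z)=\sum_{y\in P,\ \kappa(y)\geq s}\varphi_z(y,v(y)).
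\]
Thus $D_2'(z)$ consists of $\Phi(z,v(z))$ and of the terms with $\kappa(y)<s$ and $d(y,z)\leq b(z)/2$.

We first show that $D_2'(z)\lesssim\one_{\kappa(z)\geq s}$ when $z$ and all points of $P$ are regular. This is clear if $s=1$, so let $s\geq2$. By \eqref{eq:vbound}, $\Phi(z,v(z))=0$ unless $\kappa(z)\geq s$. In the other terms $b(y)\geq b(z)/2$, so they vanish unless $|F(y,z)|\geq b(z)/4$. This forces $d(y,z)<1$ and $\kappa(z)\geq s$, and there are at most $\ell$ such $y$. Moreover, if $\kappa(z)\geq s\geq2$, then $z$ lies within $s^{-1/(n-1)}$ of a point of $P$. Hence w.o.p.
\begin{equation}\label{eq:Y1}
\int\one_{\kappa(z)\geq s(z)}\,dz\lesssim\vol\{z:s(z)=1\}+\sum_{y\in P}(1+b(y))^{-\alpha}\lesssim R^{n-1},
\end{equation}
by \eqref{eq:layer}, \eqref{eq:bernstein} and \eqref{eq:sint}.

To treat $D_2''$, we claim that
\begin{equation}\label{eq:Iz}
\iint|\varphi_z(y,w)|\,m_s(w)\,dw\,dy\lesssim s^{-\alpha}.
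\end{equation}
The set of $y$ with $|F(y,z)|>s/2$ has volume $O(s^{-\alpha})$, and the inner integral is bounded. For the other $y$, the weight $m_s$ varies by a bounded factor along the segment from $w$ to $w+F(y,z)$. By \eqref{eq:gradPhi}, the inner integral is then at most $C|F(y,z)|(s+b(y))^{-1-\alpha}$. Now \eqref{eq:Iz} follows from \eqref{eq:layer}.

We have $|\varphi_z(y,w)|\leq C\min\{1,d(y,z)^{1-n}/\eta\}$. For $\eps\in\{1,\frac12,\frac14,\dots\}$, let $\varphi_{z,\eps}$ equal $|\varphi_z|$ where this minimum lies in $(\eps/2,\eps]$, and $0$ elsewhere. Only $O(\log N)$ values of $\eps$ occur. Put
\[
X_\eps(z)=\sum_{y\in P,\ \kappa(y)\geq s}\varphi_{z,\eps}(y,v(y)).
\]
Lemma \ref{lem:dom} and \eqref{eq:Iz} give $X_\eps(z)\lesssim\eps+s^{-\alpha}$ w.o.p. Therefore
\[
D_2''(z)\lesssim1,\qquad D_2''(z)^2\lesssim\sum_\eps X_\eps(z)^2\lesssim s^{-\alpha}+\sum_\eps\eps X_\eps(z).
\]
We take $Y(z)=\one_{\kappa(z)\geq s(z)}+s(z)^{-\alpha}+\sum_\eps\eps X_\eps(z)$.

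By \eqref{eq:sint} and \eqref{eq:Y1}, it remains to integrate the last term. Fix $\eps$ and one of the $O(\log N)$ values $s$ of $s(z)$. Then
\[
\int_{s(z)=s}\eps X_\eps(z)\,dz=\sum_{y\in P,\ \kappa(y)\geq s}\psi(y,v(y)),\qquad\text{where }\psi=\eps\int_{s(z)=s}\varphi_{z,\eps}\,dz.
\]
By \eqref{eq:Iz} and \eqref{eq:sint}, $\iint\psi\,m_s\lesssim R^{n-1}$. Since $\alpha\leq2$,
\[
\psi\leq C\eps^2\vol\{z:d(y,z)^{1-n}>\eps\eta/2\}\leq C\eps^2(\eps\eta)^{-\alpha}\leq CR^{n/2}\leq CR^{n-1}.
\]
A second application of Lemma \ref{lem:dom} shows that the sum is $\tO(R^{n-1})$ w.o.p.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Order $\M$ by decreasing values of $b$. The level sets of $b$ have measure zero, and $Z$ is square integrable. The martingale representation of Last and Penrose \cite[Theorem 1.1]{LP} then states that
\[
Z-\E Z=\sum_{z\in P}H(z)-\int H(z)\,dz,\qquad H(z)=\E[D(z)\mid\G_z].
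\]
Let $H_1(z)$ be $\E[D_1(z)\mid\G_z]$ when the bound of Lemma \ref{lem:D1} holds, and $0$ otherwise. Let $\widetilde D_2(z)$ be $D_2(z)$ when all three bounds of Lemma \ref{lem:D2} hold, and $0$ otherwise. Put $H_2(z)=\E[\widetilde D_2(z)\mid\G_z]$. Both $H_1$ and $H_2$ are predictable, and $\E\int|H-H_1-H_2|$ is negligible. By the Mecke formula, replacing $H$ with $H_1+H_2$ changes the martingale by an amount that is negligible w.o.p.

The new martingale has jumps $\tO(1)$. By \eqref{eq:sint}, $\int H_1^2\lesssim R^{n-1}$. By Jensen's inequality,
\[
\int H_2^2\leq Q:=\int\E[\widetilde D_2(z)^2\mid\G_z]\,dz.
\]
By construction, $\int\widetilde D_2^2\leq K$ surely, for a deterministic $K\lesssim R^{n-1}$. Expand $Q^p$ as $p!$ times an integral over $b(z_1)>\dots>b(z_p)$. Conditionally on $\G_{z_{p-1}}$, the integral in $z_p$ has expectation at most $K$. Repeating this gives $\E Q^p\leq p!K^p$. With $p=\lceil\ell\rceil$, we get $Q\lesssim R^{n-1}$ w.o.p. The proposition now follows from \eqref{eq:bernstein}.
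\end{proof}

\subsection{The expected number of points}
Define a measure $\sigma$ of total mass $N$ by $\sigma(g)=\E\sum_{y\in P}g(x(y))$.

\begin{proposition}\label{prop:mean}
There is a function $q_N$ with $\int q_N=N$ and $\|q_N-1\|_\infty\lesssim1/R$, such that $\sigma-q_N\,dy$ has negligible total variation. If $\M$ is homogeneous or $n\leq5$, then
\[
\sigma(f)-\int f\lesssim R^{(n-1)/2}
\]
for every function $f$ as in the previous subsection.
\end{proposition}

\begin{proof}
Let $s=c_0R/\ell_0$ and $0\leq g\leq1$. Split $g$ into boundedly many functions of small support, and apply \eqref{eq:av1} with $u=0$ and trivial $\G$. The points with $\kappa(y)<s$ contribute $(1+\tO(1/R))\int g$ to $\sigma(g)$. By Lemma \ref{lem:dom} and \eqref{eq:liouville}, the other points contribute $\tO(s^{-\alpha}\int g)$. Both estimates hold up to negligible errors, uniformly in $g$. So, after a negligible change in total variation, $\sigma$ has a density $1+\tO(1/R)$. Normalizing this density gives $q_N$.

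If $\M$ is homogeneous, then $\sigma$ is invariant under isometries, and so $\sigma=dy$.

Let $n=2$. The expected number of points with $\kappa(y)\geq s$ is at most $CNs^{-2}\lesssim1$. For the other points we write, w.o.p.,
\[
f(x(y))-f(y)=\int_0^\tau\langle\nabla f(\Gamma_y(t)),\Gamma_y'(t)\rangle\,dt.
\]
By \eqref{eq:av3} and Lemma \ref{lem:layer}, we get $\sigma(f)-\int f\lesssim1+s^{-1}\int|\nabla f|\lesssim1$.

Let $3\leq n\leq5$. Fix $y$ and identify $T_y\M$ isometrically with $\R^n$. The law of $v(y)$ is compound Poisson with jump measure $\nu_y$. We compare $\nu_y$ with
\[
\nu^0=c_n|w|^{-n-\alpha}\one_{|w|\geq w_0}\,dw.
\]
Both measures have mean zero. Proposition \ref{prop:F}(4) and the substitution $|w|=t^{1-n}$ give
\begin{equation}\label{eq:levy}
\int\min\{|w|,|w|^2\}\,d|\nu_y-\nu^0|\leq Nw_0^2+\frac C{R^2}\Big(1+\int_1^{CR}t^{3-n}dt\Big)\lesssim R^{2-n}+R^{-2}.
\end{equation}
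Let $\pi_t$ be the compound Poisson law with jump measure $\nu^t=(1-t)\nu^0+t\nu_y$. It has mean zero, and its first absolute moment is bounded because $\int\min\{|w|,|w|^2\}\,d\nu^t\leq C$. We use the norm $\|\pi\|=\int(1+|w|)\,d|\pi|$, which is submultiplicative under convolution.

Let $\beta$ be a smooth probability density supported in $\{1\leq\ell|w|\leq2\}$, obtained by dilating a fixed one. Since $\alpha>1$, we have $\nu^t\geq\ell\beta\,dw$. We separate the event that there is no jump from this part of $\nu^t$, and obtain
\[
\pi_t=(1-e^{-\ell})\,\beta*\pi_t'+e^{-\ell}\pi_t''
\]
for probability measures $\pi_t',\pi_t''$ of bounded norm. Now
\[
\frac d{dt}\pi_t=\int(\delta_w*\pi_t-\pi_t)\,d(\nu_y-\nu^0)(w).
\]
The part $e^{-\ell}\pi_t''$ contributes a negligible amount. In the other part we may add a term linear in $w$ to the integrand, and Taylor's formula gives
\[
\|\delta_w*\beta-\beta+w\cdot\nabla\beta\|\lesssim\min\{|w|,|w|^2\}.
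\]
By \eqref{eq:levy}, we conclude that $\|\pi_1-\pi_0\|\lesssim R^{2-n}+R^{-2}$.

By the Mecke formula,
\[
\sigma(f)-\int f=\int\!\!\int_{|w|\leq L}\big(f(\exp_y\tau w)-f(y)\big)\,d\pi_1(w)\,dy.
\]
The law $\pi_0$ is rotation invariant and does not depend on $y$. So the same integral with $\pi_0$ in place of $\pi_1$ is zero, by \eqref{eq:liouville}. The integrand vanishes for $|w|<b(y)-\eta$, so its absolute value is at most $C(1+|w|)/(1+b(y))$. By \eqref{eq:layer},
\[
\sigma(f)-\int f\lesssim(R^{2-n}+R^{-2})R^{n-1}=R+R^{n-3}.
\]
For $3\leq n\leq5$ this is at most $2R^{(n-1)/2}$.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:general}}
For $f$ as above, put
\[
Z'=\sum_{y\in P}\big(f(x(y))-(1-\tau)f(y)-\tau\bar f\big).
\]
Then $\E Z'=\sigma(f)-\int f$. The difference $|Z-Z'|$ is at most the number of points with $L-\eta\leq|v(y)|\leq L$. By Lemma \ref{lem:dom}, this number is $\tO(1+N\eta R^{-1-\alpha})\lesssim R^{(n-1)/2}$, both w.o.p. and in expectation. So Proposition \ref{prop:conc} holds for $Z'$ too.

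Since $\P(\#P=N)\geq cN^{-1/2}$, an event of overwhelming probability remains so after conditioning on $\#P=N$. The conditioned sample consists of $N$ independent uniform points. For such a sample, w.o.p.,
\begin{equation}\label{eq:final}
\sum_if(x_i^\tau)-\sigma(f)-(1-\tau)\Big(\sum_if(y_i)-\int f\Big)\lesssim R^{(n-1)/2}.
\end{equation}
By Proposition \ref{prop:mean}, we may replace $\sigma(f)$ with $\int fq_N$. If $\M$ is homogeneous or $n\leq5$, we may replace it with $\int f$.

Let $o$ run over an $\eta$--net of $\M$, let $\rho$ run over the multiples of $\eta$, and include also $f=0$. This family has at most $N^C$ members, so w.o.p. \eqref{eq:final} holds for all of them. For any ball $B$, the family contains functions $f_-\leq\one_B\leq f_+$ whose difference is supported in a spherical shell of width at most $10\eta$. By Lemma \ref{lem:layer},
\[
\int(f_+-f_-)\leq C\eta R^{n-1}=CR^{(n-1)/2}.
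\]
By \eqref{eq:bernstein}, w.o.p. $\sum_i(f_+-f_-)(y_i)\lesssim R^{(n-1)/2}$ for all these pairs. Hence the estimate holds with $\one_B$ in place of $f$, for all balls at once. Dividing by $N=VR^n$ proves Theorem \ref{th:general}.

The case $\tau=1$ is the bound in Theorem \ref{th:main}. If $n=2$, Lemma \ref{lem:dom} shows that w.o.p. only $\tO(1+NL^{-2})=\tO(1)$ points have $|v_i|>L$. It does not matter where these points are sent, which proves the last assertion of that theorem. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $C'$ be the exponent in Theorem \ref{th:general}. Then $(N-k)\|q_{N-k}-1\|_\infty\leq k$, so the stated density $h$ takes values in $[0,2]$. It satisfies $(N-k)q_{N-k}+kh=N$. By Theorem \ref{th:general}, the number of moved points in any ball $B$ is $(N-k)\int_Bq_{N-k}\,d\lambda+\tO(R^{(n-1)/2})$ w.o.p. By Hoeffding's inequality and the same finite family of test functions, the number of added points in any ball $B$ is $k\int_Bh\,d\lambda+\tO(\sqrt k)$ w.o.p. Since $\sqrt k\lesssim R^{(n-1)/2}$, the result follows by adding the two estimates.
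\end{proof}

\end{document}
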